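\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\mgc}[1]{M^{\mathrm{gc}}_{#1}}
\newcommand{\muni}[1]{M^{\mathrm{uni}}_{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\title{Growing large uniform integer partitions one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
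\maketitle

\begin{abstract}
We prove that for every sufficiently large $n$ a uniform random partition of $n+1$ can be obtained from a uniform random partition of $n$ by adding one box to its Young diagram. Equivalently, all but finitely many pairs of adjacent levels of the Young graph have the normalized matching property. Hence there is an increasing random walk on this graph whose marginals are exactly uniform from some level on. Up to finitely many levels, this settles a question left open by Yakubovich, whose growth process adds rectangles and misses most levels. We also replace his sufficient condition for the equivalence of the uniform and grand canonical ensembles by a two-way correspondence between the limiting probabilities of monotone events.
\end{abstract}

\section{Introduction}

Let $\CP_n$ be the set of partitions $\la=(\la_1\ge\la_2\ge\dots)$ of $n$, let $p(n)=|\CP_n|$, and let $\CP=\cup_{n\ge0}\CP_n$. We write $N(\la)$ for the sum of the parts of $\la$, called its weight, $\ell(\la)$ for the number of positive parts, $C_k(\la)$ for the number of parts equal to $k$, and $d(\la)$ for the number of different part sizes. The Young diagram of $\la$ has rows of lengths $\la_1,\la_2,\dots$, and $\mu\nearrow\la$ means that the diagram of $\la$ is that of $\mu$ with one more box. Such pairs are the edges of the \textit{Young graph}, and the sets $\CP_n$ are its \textit{levels}. We also view partitions as multisets of positive integers. Then $\mu\preccurlyeq\la$ denotes inclusion of multisets, $\mu\cup\rho$ and $\mu\setminus\rho$ denote adding and deleting parts, and $k^r$ is the rectangle made of $r$ parts $k$.

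Several classical sequences of measures on the levels are marginals of a random walk which climbs the Young graph. This holds for the Ewens measures \cite{CSP} and for the Plancherel measures \cite{Kerov}. For uniform measures on other combinatorial families such a walk may exist for much less evident reasons, as Luczak and Winkler \cite{LW} showed for subtrees of a regular tree. The existence of the walk amounts to the normalized matching property of the underlying graded poset, see \cite{Kleitman}.

For the uniform measures $\muni{n}$ on $\CP_n$ the problem was studied by Yakubovich \cite{Y}. He constructed a Markov growth process which is uniform on $\CP_n$ given that it visits $\CP_n$ \cite[Theorem~3.5]{Y}. A step of that process inserts a rectangle of area of order $\sqrt n$, and the level $\CP_n$ is visited with probability asymptotic to $\pi/(2\sqrt{6n})$. Whether single boxes can be used instead was left open in \cite[Section~6]{Y}, where it is also shown that for partitions into distinct parts this is impossible at infinitely many levels. We know of no later progress on this question.

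\smallskip

Our main result, Theorem~\ref{th:main}, is that single boxes suffice for all $n\ge n_0$, where $n_0$ is an absolute constant. The marginals of the resulting walk are exactly uniform on these levels. The proof is an existence proof. We do not compute $n_0$, and the levels below it remain undecided.

The growth process was used in \cite[Theorem~7.2]{Y} to transfer limit theorems for monotone functionals from Fristedt's grand canonical measures \cite{Fristedt} to $\muni n$, provided that the normalizing functions vary regularly and the centering varies slowly enough. We strengthen this result too. Theorem~\ref{th:equiv} needs no regularity, works in both directions, and also relates the two limits when they are different.

\smallskip

Section~\ref{sec:main} states the main theorem and outlines its proof. In Sections~\ref{sec:extremal} and~\ref{sec:shape} we study the sets of partitions which have the fewest neighbors relative to their size. Section~\ref{sec:flow} constructs an almost uniform flow between two levels, and Section~\ref{sec:proof} completes the proof. The equivalence of ensembles is treated in Section~\ref{sec:equiv}, and Section~\ref{sec:remarks} lists what is left open.

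\section{Growth by single boxes}\label{sec:main}

For $A\subset\CP_n$ and $B\subset\CP_{n+1}$ let $A^\uparrow\subset\CP_{n+1}$ and $B^\downarrow\subset\CP_n$ be their sets of neighbors in the other of the two levels.

\begin{thm}\label{th:main}
There is $n_0$ such that the following holds.
\begin{enumerate}
\item[\textup{(i)}] For every $n\ge n_0$ and every non-empty proper subset $A$ of $\CP_n$,
\begin{equation}\label{hall}
\frac{|A^\uparrow|}{p(n+1)}>\frac{|A|}{p(n)}.
\end{equation}
\item[\textup{(ii)}] There is a Markov chain $\varnothing=\Lambda_0\nearrow\Lambda_1\nearrow\Lambda_2\nearrow\dots$ such that $\Lambda_n$ has distribution $\muni n$ for every $n\ge n_0$. It can be chosen so that every transition $\mu\nearrow\la$ with $N(\mu)\ge n_0$ has positive probability.
\end{enumerate}
\end{thm}

A trajectory of this chain never leaves an upper order ideal and meets an antichain at most once. This gives the following consequence.

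\begin{corollary}
Order $\CP$ by inclusion of diagrams. For every upper order ideal $\CB$ the sequence $(\muni n(\CB))_{n\ge n_0}$ is non-decreasing. Every antichain $\mathcal A\subset\cup_{n\ge n_0}\CP_n$ satisfies $\sum_{\la\in\mathcal A}1/p(N(\la))\le1$.\qed
\end{corollary}

Up to the end of Section~\ref{sec:proof} we work in the bipartite graph on $\CP_n\cup\CP_{n+1}$, and $n$ is large. All degrees are at most $n+1$. The edge which joins $\nu\cup j$ to $\nu\cup(j+1)$ is denoted by $(\nu,j)$, where $j\ge0$ and $\nu\cup0=\nu$. A \textit{flow} is a non-negative function $f$ on the edges. We write $f^+(\mu)$ and $f^-(\la)$ for its sums over the edges at $\mu\in\CP_n$ and at $\la\in\CP_{n+1}$. Every flow satisfies
\begin{equation}\label{flow-hall}
\sum_{\mu\in A}f^+(\mu)\le\sum_{\la\in A^\uparrow}f^-(\la),\qquad
\sum_{\la\in B}f^-(\la)\le\sum_{\mu\in B^\downarrow}f^+(\mu).
\end{equation}

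A quantity is \textit{negligible} if it is $O(n^{-v})$ for every $v$. We write $X\lesssim Y$ if $X\le Y\log^{a}n$ for an absolute constant $a$ and all large $n$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The letter $c$ stands for positive absolute constants. All estimates are uniform in the sets and partitions involved.

Put $b_m=p(m)/p(m+1)$ for $m\ge0$ and $b_{-1}=0$. The Hardy--Ramanujan formula \cite{HR} gives
\begin{equation}\label{bm}
b_m=1-\frac{\pi}{\sqrt{6m}}+O\Bigl(\frac1m\Bigr).
\end{equation}
Since also $b_m<1$ for $m\ge1$, it follows that for $l\ge1$ and $0\le i\le l$
\begin{equation}\label{ratio}
\frac{p(l-i)}{p(l)}=O\bigl(\ee^{-ci/\sqrt l}\bigr),\qquad\text{and}\qquad \frac{p(l-i)}{p(l)}\ge c\quad\text{if } i\le3\sqrt l.
\end{equation}

The plan of the proof is as follows. If \eqref{hall} fails, we take a set with the smallest possible ratio of neighbors to elements. It may occupy an exponentially small share of its level, so results on typical partitions do not apply to it. Its minimality nevertheless forces all but a negligible proportion of its elements to be regular, in a rather weak sense. On regular partitions we construct a flow with $f^+=1$ and $f^-\le b_n$ up to negligible errors, with equality unless a large rectangle is present. Summing this flow over the set shows that the set has a negligible boundary, and this contradicts an isoperimetric inequality.

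\section{Extremal sets}\label{sec:extremal}

For a subset $S$ of either level let $\Gamma S$ be its set of neighbors in the other one. We call $S\ne\varnothing$ \textit{extremal} if it minimizes $|\Gamma S|/|S|$ among the non-empty subsets of its level. Denote the minimum by $\varrho^+$ for $\CP_n$ and by $\varrho^-$ for $\CP_{n+1}$. Whole levels show that $\varrho^+\le1/b_n$ and $\varrho^-\le b_n$. If $S$ is extremal with ratio $\varrho$, then
\begin{equation}\label{back}
|Y|\le\varrho\,|S\cap\Gamma Y|\qquad\text{for every }Y\subset\Gamma S.
\end{equation}
Indeed, the neighbors of $S\setminus\Gamma Y$ lie in $\Gamma S\setminus Y$, so $\varrho|S\setminus\Gamma Y|\le\varrho|S|-|Y|$.

\begin{lemma}\label{lem:half}
If \eqref{hall} fails for a non-empty proper subset of $\CP_n$, then one of the two levels contains an extremal set $S$ with $|(S\cup\Gamma S)\cap\CP_n|\le p(n)/2$.
\end{lemma}

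\begin{proof}
It is enough to find extremal sets $A\subset\CP_n$ and $B\subset\CP_{n+1}$ with $A\cap B^\downarrow=\varnothing$. For any two such extremal sets, \eqref{back} gives
\[
|A\cap B^\downarrow|\le\varrho^-|B\cap A^\uparrow|\le\varrho^-\varrho^+|A\cap B^\downarrow|,
\]
which settles the case $\varrho^-\varrho^+<1$. Otherwise $\varrho^+=1/b_n$ and $\varrho^-=b_n$. Then the set $A$ violating \eqref{hall} is extremal, and $B=\CP_{n+1}\setminus A^\uparrow$ is non-empty. The set $B^\downarrow$ misses $A$, so $|B^\downarrow|\le p(n)-|A|=b_n|B|$ and $B$ is extremal too.
\end{proof}

Let $\|\la-\la^*\|=\sum_i|\la_i-\la_i^*|$ and $\Delta=\sqrt n\log^2n$.

\begin{definition}
A set $U\subset\CP_n$ is \textit{expanding} if $|X^\uparrow|\ge(1+\frac3{\sqrt n})|X|$ for all $X\subset U$. A set $U\subset\CP_{n+1}$ is \textit{expanding} if $|X^\downarrow|\ge(1-\frac1{2\sqrt n})|X|$ for all $X\subset U$. A partition $\la$ lies \textit{deep} in $U$ if $U$ contains every $\la^*$ of the same weight with $\|\la-\la^*\|\le\Delta$.
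\end{definition}

\begin{lemma}\label{lem:deep}
Let $S$ be extremal and let $U$ be an expanding subset of the same level. Then the proportion of elements of $S$ which lie deep in $U$ is negligible.
\end{lemma}

\begin{proof}
Let $\varrho$ be the ratio of $S$. Since $1<\pi/\sqrt6<2$, \eqref{bm} shows that $|\Gamma X|\ge(1+\frac1{2\sqrt n})\varrho|X|$ for all $X\subset U$. Let $S_i$ consist of those $\la\in S$ for which all partitions of the same weight within distance $2i$ belong to $U$. Then $S\cap\Gamma\Gamma S_{i+1}\subset S_i$, and by \eqref{back}
\[
|S_i|\ge|\Gamma S_{i+1}|/\varrho\ge\bigl(1+\tfrac1{2\sqrt n}\bigr)|S_{i+1}|.
\]
Hence $|S_{\lfloor\Delta/2\rfloor}|\le\ee^{-c\log^2n}|S|$.
\end{proof}

The isoperimetric inequality comes from a theorem of Morris and Sinclair \cite{MS}. Let $\Omega=\{z\in\{0,1\}^D:\sum a_iz_i\le b\}$ with arbitrary $a_i,b\ge0$. Consider the lazy walk on $\Omega$ which picks a uniform coordinate and flips it if the result is in $\Omega$. They proved that its mixing time is $O(D^{9/2+\varepsilon})$ for every $\varepsilon>0$, uniformly in $a_i$ and $b$. The conductance of a chain is at least a constant multiple of the inverse mixing time \cite[Section~7.2]{LP}. So every $A\subset\Omega$ with $|A|\le|\Omega|/2$ is joined to $\Omega\setminus A$ by at least $cD^{-5}|A|$ flips.

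\begin{lemma}\label{lem:cheeger}
Let $A\subset\CP_n$, $B\subset\CP_{n+1}$ and $|A|\le p(n)/2$. Then at least $cn^{-9}|A|$ edges have exactly one end in $A\cup B$.
\end{lemma}

\begin{proof}
Encode $\mu\in\CP_n$ by the binary digits of the numbers $C_k(\mu)$, $k\ge2$. This identifies $\CP_n$ with a set $\Omega$ as above, with $b=n$ and $D\le2n$. The coordinates are the pairs $(k,r)$ with $k\ge2$, $r$ a power of two and $kr\le n$, and they have weights $kr$. A flip joins partitions of the form $\rho\cup1^{kr}$ and $\rho\cup k^r$. Connect these through the partitions
\[
\rho\cup k^a\cup j\cup1^{k(r-a)-j},\qquad 0\le a<r,\quad 1\le j\le k,
\]
taken in the lexicographic order of $(a,j)$. Consecutive ones coincide or have a common neighbor in $\CP_{n+1}$, so we get a path in our graph. A partition of $n$ lies on at most $n^4$ such paths, because together with $k,r,a,j$ it determines $\rho$. At least $cn^{-5}|A|$ of the paths join $A$ to $\CP_n\setminus A$, and each of them contains an edge with exactly one end in $A\cup B$.
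\end{proof}

\section{The shape of partitions in an extremal set}\label{sec:shape}

Put $W=\sqrt n\log^5n$.

\begin{proposition}\label{prop:shape}
Let $S$ be an extremal subset of either level. All but a negligible proportion of $\la\in S$ satisfy
\begin{equation}\label{many}
d(\la)\ge\sqrt n\log^{-40}n.
\end{equation}
If $S\subset\CP_{n+1}$, then all but a negligible proportion of $\la\in S$ also satisfy
\begin{equation}\label{small}
\la_1\le W,\qquad\ell(\la)\le W,\qquad\max_k kC_k(\la)\le n^{0.89}.
\end{equation}
\end{proposition}

To apply Lemma~\ref{lem:deep} we need a supply of expanding sets. The first two come from the cycle decomposition familiar from P\'olya's enumeration theory.

\begin{lemma}\label{lem:singles}
The following sets are expanding:
\begin{enumerate}
\item[\textup{(a)}] the set of $\mu\in\CP_n$ with $d(\mu)\le\sqrt n/30$;
\item[\textup{(b)}] the set of $\la\in\CP_{n+1}$ with at least $\log^2n$ different part sizes in $[\Delta,\infty)$.
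\end{enumerate}
\end{lemma}

\begin{proof}
Given a partition $\la$, permute each group of equal parts uniformly and independently, and let $\tau\preccurlyeq\la$ consist of the parts which stay fixed. Its law is
\[
\BP_\la(\tau)=\prod_k\frac{\delta_{C_k(\la)-C_k(\tau)}}{C_k(\tau)!},
\]
where $\delta_r$ is the probability that a permutation of $r$ objects has no fixed point. Here $\delta_0=1$ and $\delta_r\le\frac12$ for $r\ge1$. We have $\BE_\la\ell(\tau)=d(\la)$, and $C_j(\tau)\BP_\la(\tau)=\BP_{\la\setminus j}(\tau\setminus j)$ whenever $C_j(\tau)\ge1$. Consequently, for any function $u\ge0$ the flow $f(\nu,j)=\BE_\nu u(\tau,j)$ has
\[
f^+(\mu)=\BE_\mu\Bigl[u(\tau,0)+\sum_{j\ge1}C_j(\tau)u(\tau\setminus j,j)\Bigr],\qquad
f^-(\la)=\BE_\la\sum_{j\ge1}C_j(\tau)u(\tau\setminus j,j-1).
\]

(a) Take $u(\tau,0)=1/(2\ell(\tau)+1)$ and $u(\tau,j)=2/(2\ell(\tau)+3)$ for $j\ge1$. Then $f^+=1$, and with $\ell=\ell(\tau)$,
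\[
f^-(\la)=\BE_\la\Bigl[\frac{C_1(\tau)}{2\ell-1}+\frac{2(\ell-C_1(\tau))}{2\ell+1}\Bigr].
\]
The expression in brackets equals $1$ if $\tau=(1)$, and is at most $1-1/(2\ell+1)$ otherwise. Since $N(\la)\ge2$, we have $\BP_\la[\tau\ne(1)]\ge\frac12$. The Cauchy--Schwarz inequality gives
\[
1-f^-(\la)\ge\frac{\BP_\la[\tau\ne(1)]^2}{\BE_\la[2\ell+1]}\ge\frac1{8d(\la)+4}.
\]
As $d(\la)\le d(\mu)+1$ for $\mu\nearrow\la$, the claim follows from \eqref{flow-hall}.

(b) Let $\phi=1+\frac1{4\sqrt n}$ and $Z(\tau)=\sum_{k\ge1}C_k(\tau)\phi^k$. Take $u(\tau,0)=0$ and $u(\tau,j)=\phi^j/(\phi^j+Z(\tau))$ for $j\ge1$. Then $f^+\le1$. For $\la$ in our set, $\tau$ has a part of size at least $\Delta$ with probability at least $1-2^{-\log^2n}$. On this event
\[
\sum_{j\ge1}C_j(\tau)u(\tau\setminus j,j-1)\ge\sum_{j\ge2}\frac{C_j(\tau)\phi^{j-1}}{Z(\tau)}\ge\phi^{-1}-(n+1)\phi^{-\Delta}.
\]
So $f^-(\la)\ge1-\frac1{2\sqrt n}$, and \eqref{flow-hall} applies again.
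\end{proof}

\begin{lemma}\label{lem:few}
Fix an integer $L\ge1$ and a number $L_1\ge L$. Call a part long if it exceeds $L_1$, and let $M=M(\la)$ be the number of long parts. Let $U$ be the set of $\la\in\CP_{n+1}$ such that $d(\la)\le\min(L,M)/10$ and every interval of $L$ consecutive integers contains at most $M/10$ long parts. Then $U$ is expanding.
\end{lemma}

\begin{proof}
Let $\psi(a)=L+1-a$ for $1\le a\le L$, and $\psi(a)=0$ for other integers $a$. Define
\[
G_\nu(j)=\sum_{i:\nu_i>L_1}\psi(\nu_i-j),\qquad Z(\nu)=\sum_{k:C_k(\nu)>0}G_\nu(k),\qquad f(\nu,j)=G_\nu(j).
\]
Since $\psi(0)=0$ and $G_\nu(0)=0$, we have $f^+(\mu)=Z(\mu)$. Let $\la\in U$ and $d=d(\la)$. The difference $\psi(a+1)-\psi(a)$ equals $L$ for $a=0$ and is at least $-1$ otherwise. Therefore
\[
f^-(\la)\ge\sum_{k:C_k(\la)>0}\bigl(G_\la(k-1)-L\bigr)\ge Z(\la)+M(L-d)-Ld\ge Z(\la)+0.8LM.
\]
Let $\mu\nearrow\la$. Then $G_\mu\le G_\la+L$, and $\mu$ has at most one part size absent from $\la$. As $G_\la\le LM/10$, we get
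\[
f^+(\mu)\le Z(\la)+LM/10+L(d+1)\le Z(\la)+0.3LM<f^-(\la).
\]
Now divide $f$ by $f^-(\la)$ on the edges at each $\la\in U$, and replace it by zero on all other edges. The new flow has $f^-=1$ on $U$ and $f^+\le1$. By \eqref{flow-hall}, $|X^\downarrow|\ge|X|$ for $X\subset U$.
\end{proof}

We shall also use the following theorem of Stanley \cite{Stanley}, see also Proctor \cite{Proctor}. Among the Young diagrams contained in an $a\times b$ rectangle, those with $i>ab/2$ boxes can be mapped injectively to those with $i-1$ boxes so that each diagram loses one box.

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Let $\|\la-\la^*\|\le\Delta$ and let $w\ge1$ be an integer. At most $\Delta/w$ rows change by $w$ or more, so $d(\la^*)\le2w(d(\la)+1)+\Delta/w$. With $w=\lceil\log^{21}n\rceil$ we obtain
\begin{equation}\label{robust}
d(\la^*)=O(\sqrt n\log^{-19}n)\qquad\text{if $\la$ violates \eqref{many}}.
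\end{equation}
For $S\subset\CP_n$ the claim now follows from Lemmas~\ref{lem:singles}(a) and~\ref{lem:deep}. Let $S\subset\CP_{n+1}$. By Lemma~\ref{lem:deep} we may discard the partitions lying deep in any of polynomially many expanding sets. We do this in three steps.

\smallskip
\textit{Step 1: width and height.} For $1\le i\le n+1$ the set $\{\la:\la_i>\la_{i+1}\}$ is expanding, since removing a box from row $i$ is injective. So we may assume that $\la_i-\la_{i+1}\le\Delta$ for all $i$. If moreover $\la_1>W$, then $\la$ has a part in each interval $[4s\Delta,(4s+1)\Delta]$, $1\le s\le\lceil\log^2n\rceil$. After changes by at most $\Delta$ these parts are still different and at least $\Delta$. Thus $\la$ lies deep in the set of Lemma~\ref{lem:singles}(b), and we may assume that $\la_1\le W$. Transposition of diagrams maps $S$ to an extremal set, so we may also assume that $\ell(\la)\le W$.

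\smallskip
\textit{Step 2: parts in a short interval.} Draw the diagram in the positive quadrant with rows parallel to the $x$ axis. Its boundary, continued along the axes, is a lattice path meeting each line $x-y=t$ in one point. Let $\omega_\la(t)$ be the value of $x+y$ at this point. For integers $t<t'$ in $[-W,W]$ the two points span a rectangle, say of size $a\times b$. The number of boxes of $\la$ in this rectangle minus $ab/2$ equals
\[
X_{t,t'}(\la)=\frac12\int_t^{t'}\omega_\la(s)\,ds-\frac{t'-t}4\bigl(\omega_\la(t)+\omega_\la(t')\bigr).
\]
The partitions with a prescribed boundary outside $(t,t')$ correspond to the diagrams contained in the rectangle. So Stanley's theorem shows that $\{\la\in\CP_{n+1}:X_{t,t'}(\la)>0\}$ is expanding.

If $\|\la-\la^*\|\le\Delta$, then $\omega_\la-\omega_{\la^*}$ is $2$-Lipschitz and has $L^1$ norm at most $2\Delta$. It is therefore bounded by $2\sqrt\Delta$ in absolute value, and
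\[
|X_{t,t'}(\la)-X_{t,t'}(\la^*)|\le4W\sqrt\Delta<E:=n^{0.76}.
\]
Hence we may assume that $X_{t,t'}(\la)\le E$ for all these $t,t'$.

Fix $k\le W$. Let $g_a$ be the number of parts of $\la$ in $(k-a,k]$, and let $I_a=g_1+\dots+g_a$. For $a\le k$, the lowest boundary points on the lines $x=k-a$ and $x=k$ span an $a\times g_a$ rectangle which contains $I_a$ boxes of $\la$. Thus $I_a-E\le\frac a2(I_a-I_{a-1})$, which says that $(I_a-E)/(a(a-1))$ is non-decreasing for $2\le a\le k$. Compare $a=2L$ with $a=k$, and use $I_{2L}\ge Lg_L$ and $I_k\le kW$. This gives
\begin{equation}\label{window}
\#\{\text{parts of $\la$ in }(k-L,k]\}\le\frac EL+\frac{4LW}k
\end{equation}
for integers $1\le L\le k/2$. For $L>k/2$ the bound holds because $\ell(\la)\le W$. Taking $L=\lceil n^{0.38}\rceil$ we get $kC_k(\la)\lesssim n^{0.88}$, and \eqref{small} is proved.

\smallskip
\textit{Step 3: different part sizes.} Suppose that a remaining partition $\la$ violates \eqref{many}. We show that it lies deep in the set $U$ of Lemma~\ref{lem:few} with
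\[
L=\lceil\sqrt n\log^{-17}n\rceil,\qquad L_1=\sqrt n\log^{-6}n.
\]
The parts of $\la$ not exceeding $2L_1$ have sum at most $2L_1W=o(n)$, so at least $n/(2W)$ parts exceed $2L_1$. Let $\la^*\in\CP_{n+1}$ and $\|\la-\la^*\|\le\Delta$. All but at most $\Delta/L\le\log^{19}n$ rows change by less than $L$, whence $M(\la^*)\ge\frac13\sqrt n\log^{-5}n$. Apply \eqref{window} to intervals of length $3L$, shifted to the left if they end beyond $W$. It shows that an interval of $L$ consecutive integers contains at most
\[
\frac\Delta L+\frac E{3L}+\frac{12LW}{L_1}=O(\sqrt n\log^{-6}n)
\]
long parts of $\la^*$. Together with \eqref{robust} this gives $\la^*\in U$.
\end{proof}

\section{An almost uniform flow}\label{sec:flow}

Fix an integer $h$ with $\sqrt n\log^2n\le h\le n^{0.9}$. For a partition $\nu$ let
\[
\CR(\nu)=\{(k,r):1\le r\le C_k(\nu),\ kr\le h\}.
\]

\begin{definition}
A partition $\nu$ of $n$ or $n+1$ is \textit{regular} if
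\begin{enumerate}
\item[(R1)] it has at least $\sqrt n\log^{-50}n$ different part sizes not exceeding $h/2$;
\item[(R2)] $|\CR(\nu)|\le\sqrt n\log^{50}n$, and $k\le\sqrt n\log^{50}n$ for all $(k,r)\in\CR(\nu)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:flow}
There is a flow $f\le1$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $f(\nu,j)\ge n^{-2}$ if $j<h$ and the edge $(\nu,j)$ has a regular end.
\item[\textup{(ii)}] For regular $\mu\in\CP_n$ and $\la\in\CP_{n+1}$, up to negligible errors,
\[
f^+(\mu)=1,\qquad f^-(\la)=b_n-\delta(\la).
\]
Here $\delta(\la)=0$ if $\max_kkC_k(\la)\le h$, and $n^{-2}\le\delta(\la)\le2$ otherwise.
\end{enumerate}
\end{proposition}

We first derive an exact linear recursion for a signed flow. Then we rearrange it into a contraction whose negative coefficients are small, and iterate.

\begin{proof}
\textit{Step 1: the recursion.} Take variables $x_1,x_2,\dots$, and put $x_0=1$ and $x^\nu=\prod_kx_k^{C_k(\nu)}$. Let
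\[
H_m=\sum_{\nu\in\CP_m}x^\nu,\qquad u_m=\frac{H_m}{p(m)},\qquad\Phi_m=(H_m,\,b_mH_{m+1}),\qquad\xi_j=(x_j,\,x_{j+1}),
\]
where $H_m$ and $\Phi_m$ are zero for $m<0$. A pair of polynomials has \textit{level} $m$ if its two components are linear combinations of monomials $x^\nu$ with $N(\nu)=m$ and $N(\nu)=m+1$, respectively. The coefficients of the pair $\sum f(\nu,j)x^\nu\xi_j$ are the values of $f^+$ and $f^-$. So we want to approximate $\Phi_n$ by a pair of this form.

The equality $N(\nu)=\sum_kkC_k(\nu)$ can be written as $mH_m=\sum_{k,r\ge1}kx_k^rH_{m-kr}$. This classical identity also underlies the decreasing chain of \cite[Proposition~3.1]{Y}. Put
\[
\theta=n^{-0.55},\qquad v_m(k,r)=k(\theta+b_m-b_{m-kr})\quad(kr\le m+1).
\]
Using the identity for $m\ge1$ and for $m+1$, we get
\[
m\Phi_m-\sum_{k,r}kx_k^r\Phi_{m-kr}=\Bigl(0,\ \sum_{kr\le m+1}v_m(k,r)x_k^rH_{m+1-kr}-\bigl(b_m+(m+1)\theta\bigr)H_{m+1}\Bigr).
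\]
When all $x_k=1$ the two components of each $\Phi_l$ are equal, so the second component above vanishes. This expresses $b_m+(m+1)\theta$ through the $v_m(k,r)$ and yields
\begin{equation}\label{rec0}
m\Phi_m-\sum_{k,r}kx_k^r\Phi_{m-kr}=\sum_{kr\le m+1}v_m(k,r)\,p(m+1-kr)\,\bigl(0,\ x_k^ru_{m+1-kr}-u_{m+1}\bigr).
\end{equation}
Observe that $(0,\,x_{j+1}u_l-x_ju_{l+1})=(H_l\xi_j-x_j\Phi_l)/p(l)$. Building the rectangle $k^r$ box by box, one row after another, we obtain the telescoping sum
\begin{equation}\label{telescope}
\bigl(0,\ x_k^ru_{m+1-kr}-u_{m+1}\bigr)=\sum_{a=0}^{r-1}\sum_{j=0}^{k-1}\frac{x_k^a\,(H_{m-ka-j}\,\xi_j-x_j\Phi_{m-ka-j})}{p(m-ka-j)}.
\end{equation}
We substitute \eqref{telescope} into those terms of \eqref{rec0} which have $kr\le h$. For $a\ge0$ and $0\le j<k$ put
\[
\eta_m(k,a,j)=\sum_{\substack{r>a\\ kr\le\min(h,m+1)}}\frac{v_m(k,r)\,p(m+1-kr)}{m\,p(m-ka-j)},\qquad
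e_m=\sum_{h<kr\le m+1}\frac{v_m(k,r)\,p(m+1-kr)}{m\,p(m+1)}.
\]
The result is
\begin{multline}\label{rec1}
\Phi_m=\sum_{k,r}\frac kmx_k^r\Phi_{m-kr}+\sum_{k,a,j}\eta_m(k,a,j)\,x_k^a\bigl(H_{m-ka-j}\,\xi_j-x_j\Phi_{m-ka-j}\bigr)\\
+\sum_{h<kr\le m+1}\frac{v_m(k,r)}mH_{m+1-kr}\,(0,x_k^r)-e_mH_{m+1}\,(0,1).
\end{multline}
By \eqref{ratio} and the lower bound on $h$, the numbers $e_m$, $m\le n$, are negligible.

\smallskip
\textit{Step 2: operator form.} A \textit{kernel} $K$ is an array of numbers $K_m(\rho)$, $\rho\in\CP$, equal to zero for $m\le0$. It acts on sequences of pairs by $(K\Psi)_m=\sum_\rho K_m(\rho)x^\rho\Psi_{m-N(\rho)}$, and kernels are multiplied as operators. If $\xi$ is a pair of level $i\ge-1$ and $F$ is a function on $\CP$, let $F\cdot\xi$ be the sequence with $m$-th term $\sum_{N(\nu)=m-i}F(\nu)x^\nu\xi$. Then
\begin{equation}\label{action}
K(F\cdot\xi)=(K^{(i)}F)\cdot\xi,\qquad\text{where}\quad K^{(i)}F(\nu)=\sum_{\rho\preccurlyeq\nu}K_{N(\nu)+i}(\rho)F(\nu\setminus\rho).
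\end{equation}
Let $P_m(k^r)=k/m$ for $k,r\ge1$, and $P_m(\rho)=0$ for other $\rho$. Let $Q_m(\rho)$ be the sum of $\eta_m(k,a,j)$ over the triples with $k^a\cup j=\rho$. Then \eqref{rec1} reads
\[
\Phi=(P-Q)\Phi+\Sigma,\qquad\Sigma=\sum_{j<h}s_j\cdot\xi_j+\sum_{kr>h}s_{k,r}\cdot(0,x_k^r)-e\cdot(0,1).
\]
The pairs in $\Sigma$ have levels $i=j$, $i=kr-1$ and $i=-1$. With $m=N(\nu)+i\ge1$ in each case,
\[
s_j(\nu)=\sum_{k>j}\sum_{a=0}^{C_k(\nu)}\eta_m(k,a,j),\qquad s_{k,r}(\nu)=\frac{v_m(k,r)}m,\qquad e(\nu)=e_m.
\]
For $m\le0$ these functions are zero, except that $s_0(\varnothing)=1$ accounts for $\Phi_0=\xi_0$.

Put $\Psi=2\Phi-P\Phi$ and $V=\frac12P+\frac14P^2-2Q$. Direct substitution gives $\Psi=V\Phi+\frac14P\Psi+2\Sigma$. Together with $\Phi=\frac12\Psi+\frac12P\Phi$ this means that
\[
\binom\Phi\Psi=\CK\binom\Phi\Psi+\binom\Sigma{2\Sigma},\qquad\CK=\begin{pmatrix}\frac12(P+V)&\frac18P\\[2pt] V&\frac14P\end{pmatrix}.
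\]
With $T=\lceil n^{0.1}\rceil$ we therefore have
\begin{equation}\label{iterate}
\binom\Phi\Psi=\sum_{t=0}^{T-1}\CK^t\binom\Sigma{2\Sigma}+\CK^T\binom\Phi\Psi.
\end{equation}

\smallskip
\textit{Step 3: estimates.} Let $\nu^*$ be a regular partition, or a regular partition with some parts of one size deleted. Let $i=n-N(\nu^*)\ge-1$. Denote by $\CN_t$ the set of partitions obtained from $\nu^*$ by deleting parts of at most $2t$ sizes. Each entry of $\CK$ is supported on partitions $\rho$ with $d(\rho)\le2$. So by \eqref{action} the value at $\nu^*$ of the iterates in \eqref{iterate} involves only partitions from $\CN_T$.

Let $\nu\in\CN_T$ and $m=N(\nu)+i\le n$. Then $\nu$ satisfies (R2), and it has $\gtrsim\sqrt n$ different part sizes not exceeding $h/2$. In particular $N(\nu)\gtrsim n$ and $m\gtrsim n$, and this remains true after deleting parts of one more size. By \eqref{bm}, for $kr\le h$ we have $|b_m-b_{m-kr}|\lesssim n^{-0.6}$, and hence
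\[
k\theta/2\le v_m(k,r)\le2k\theta.
\]
Thus $\eta_m\ge0$. Note also that $\eta_m(k,a,j)=0$ unless $k(a+1)\le h$.

Let $j<h$ and $j\le\sqrt n\log^{50}n$. Summing a geometric series with the help of \eqref{ratio}, we find
\begin{equation}\label{eta-upper}
\eta_m(k,a,j)\lesssim\frac{k\theta}n\Bigl(1+\frac{\sqrt n}k\Bigr)\ee^{-c(k-j)/\sqrt n}\lesssim\frac\theta{\sqrt n}\,\ee^{-c(k-j)/(2\sqrt n)}.
\end{equation}
Put $\chi_j=\min(1,(h-j)/\sqrt n)$. Then
\begin{equation}\label{eta-zero}
\sum_{k>j}\eta_m(k,0,j)\asymp\theta\chi_j,\qquad\sum_{(k,a)\in\CR(\nu),\,k>j}\eta_m(k,a,j)\lesssim\theta\chi_j.
\end{equation}
The upper bounds follow from \eqref{eta-upper} and (R2), since the second sum vanishes unless $j<h/2$, in which case $\chi_j=1$. For the lower bound keep only the terms with $r=1$ and $j<k\le\min(h,j+\lceil\sqrt m\rceil)$. By \eqref{ratio} each of them is at least $ck\theta/m$. There are $\gtrsim\sqrt n\chi_j$ such values of $k$, and their mean is at least $\sqrt m/2$.

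Write $Q=Q'+Q''$, where $Q'$ collects the triples with $j<n^{0.48}$. Consider a triple with $k^a\cup j\preccurlyeq\nu$ and $\eta_m(k,a,j)\ne0$. It has $j=0$ or $(j,1)\in\CR(\nu)$, and it has $a=0$ or $(k,a)\in\CR(\nu)$. So \eqref{eta-upper} and \eqref{eta-zero} apply to it. Summing \eqref{eta-zero} over the part sizes $j\le h/2$ of $\nu$, and then over $j<n^{0.48}$, we get
\begin{equation}\label{Q-mass}
\sum_{\rho\preccurlyeq\nu}Q_m(\rho)\gtrsim\theta\sqrt n=n^{-0.05},\qquad\sum_{\rho\preccurlyeq\nu}Q'_m(\rho)\lesssim\theta n^{0.48}=n^{-0.07}.
\end{equation}
If $\rho\preccurlyeq\nu$ and $Q''_m(\rho)\ne0$, there are two cases.
\begin{itemize}
\item $\rho$ is a single part $j\ge n^{0.48}$. Then $Q''_m(\rho)\lesssim n^{-0.55}$, while $P_m(\rho)\ge n^{-0.52}$.
\item $\rho=k^a\cup j$ with $a\ge1$ and $k>j\ge n^{0.48}$. Then $Q''_m(\rho)\lesssim n^{-1.05}$, while $(P^2)_m(\rho)\ge kj/m^2\ge n^{-1.04}$.
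\end{itemize}
It follows that $V_m(\rho)\ge-2Q'_m(\rho)$ for all $\rho\preccurlyeq\nu$. Finally, $\sum_{\rho\preccurlyeq\nu}P_m(\rho)=N(\nu)/m\le1+1/m$. Applying this twice, we see that the sums of $P_m$ and of $(P^2)_m$ over $\rho\preccurlyeq\nu$ are both at most $1+n^{-0.9}$.

In each row of $\CK$ the coefficients of $P$ and $P^2$ add up to one, while $Q$ has coefficient $-1$ or $-2$. Hence \eqref{Q-mass} gives the following, for either row of $\CK^{(i)}$ at any $\nu\in\CN_T$:
\begin{equation}\label{contraction}
\begin{gathered}
\text{the absolute values of all coefficients sum to at most }1-\kappa,\quad\kappa:=n^{-0.06};\\
\text{the absolute values of the negative coefficients sum to at most }n^{-0.065}.
\end{gathered}
\end{equation}

\smallskip
\textit{Step 4: positivity.} Let $s$ be a function with $0<\underline s\le s\le\overline s$ on $\CN_T$, where $\overline s\lesssim\underline s$. Define two-component functions by
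\[
\mathbf F_0=0,\qquad\mathbf F_{t+1}=\binom s{2s}+\CK^{(i)}\mathbf F_t.
\]
We claim that for $1\le t\le T$ both components of $\mathbf F_t$ lie in $[\underline s/2,\,2\overline s/\kappa]$ on $\CN_{T-t}$. This is clear for $t=1$. The induction step follows from \eqref{contraction}, because
\[
2\overline s+(1-\kappa)\frac{2\overline s}\kappa=\frac{2\overline s}\kappa,\qquad
\underline s-n^{-0.065}\,\frac{2\overline s}\kappa=\underline s-2n^{-0.005}\,\overline s\ge\frac{\underline s}2.
\]

Let $F_j$ and $F_{k,r}$ be the first components of $\mathbf F_T$ for $s=s_j$, $i=j$ and for $s=s_{k,r}$, $i=kr-1$. The first row of \eqref{iterate} at level $n$ is
\begin{equation}\label{final}
\Phi_n=\sum_{j<h}\ \sum_{N(\nu)=n-j}F_j(\nu)x^\nu\xi_j+\sum_{kr>h}\ \sum_{N(\nu)=n+1-kr}F_{k,r}(\nu)x^\nu(0,x_k^r)+\mathcal E.
\end{equation}
Here $\mathcal E$ collects the terms coming from $e$ and from $\CK^T$. The sequences $\Phi$ and $\Psi$ have the form $F\cdot(1,0)+F'\cdot(0,1)$ with $|F|,|F'|\le4$. Both $e$ and $(1-\kappa)^T$ are negligible. So by \eqref{contraction} with $i=0$ and $i=-1$, the coefficients of $\mathcal E$ at regular partitions are negligible.

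Let $(\nu^*,j)$ be an edge with $j<h$ and a regular end. Then $j\le\sqrt n\log^{50}n$ by (R2), and $s_j\asymp\theta\chi_j$ on $\CN_T$ by \eqref{eta-zero}. Since $n^{-1/2}\le\chi_j\le1$, the claim above gives $n^{-2}\le F_j(\nu^*)\le1$. We put $f(\nu^*,j)=F_j(\nu^*)$ on these edges, and $f=0$ on all other edges.

Let $\la=\nu^*\cup k^r\in\CP_{n+1}$ be regular, with $kr>h$. For $\nu\in\CN_T$ we have $m-kr=N(\nu)-1\gtrsim n$. So \eqref{bm} gives
\[
s_{k,r}(\nu)=\frac km\Bigl(\theta+\frac\pi{\sqrt{6(m-kr)}}-\frac\pi{\sqrt{6m}}+o(\theta)\Bigr)\asymp\frac kn\bigl(\theta+krn^{-3/2}\bigr),
\]
and the claim yields $F_{k,r}(\nu^*)\ge n^{-2}$. Let $\delta(\la)$ be the sum of $F_{k,r}(\la\setminus k^r)$ over all $k^r\preccurlyeq\la$ with $kr>h$. Comparing coefficients in \eqref{final} at regular partitions proves (ii). The bound $\delta(\la)\le2$ follows from $f^-\ge0$.
\end{proof}

\section{Proof of the growth theorem}\label{sec:proof}

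\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Suppose that \eqref{hall} fails for a large $n$. Take the extremal set $S$ from Lemma~\ref{lem:half} and write $S\cup\Gamma S=A\cup B$, where $A\subset\CP_n$ and $B\subset\CP_{n+1}$. Then $0<|A|\le p(n)/2$, and $|A|$ and $|B|$ differ by a factor of at most $n+1$. Let $\partial$ be the set of edges with exactly one end in $A\cup B$. We shall show that $|\partial|/|A|$ is negligible, contrary to Lemma~\ref{lem:cheeger}.

Call an element of $S$ \textit{good} if it satisfies the conclusions of Proposition~\ref{prop:shape}, and call an element of $\Gamma S$ good if it has a good neighbor in $S$. Degrees are at most $n+1$, so the number of other elements of $A\cup B$, and of the edges at them, is a negligible multiple of $|A|$. Choose
\[
h=\lceil\sqrt n\log^{45}n\rceil\quad\text{if }S\subset\CP_n,\qquad h=\lfloor n^{0.9}\rfloor\quad\text{if }S\subset\CP_{n+1}.
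\]
Then all good partitions are regular. In the first case (R2) is automatic, as there are at most $h(1+\log h)$ pairs with $kr\le h$. Condition (R1) follows from \eqref{many}, as at most $2(n+1)/h$ parts exceed $h/2$. In the second case both conditions follow from \eqref{many} and \eqref{small}.

Let $f$ be the flow of Proposition~\ref{prop:flow}, and let $f(\partial)$ be its sum over $\partial$. Up to a negligible multiple of $|A|$,
\begin{equation}\label{balance}
\sum_{\la\in B}f^-(\la)-\sum_{\mu\in A}f^+(\mu)=b_n|B|-|A|-\sum_{\text{good }\la\in B}\delta(\la).
\end{equation}

Suppose that $S=A$ and $B=A^\uparrow$. Every edge of $\partial$ has its upper end in $B$, and the left-hand side of \eqref{balance} equals $f(\partial)$. Also $b_n|B|\le|A|$. Hence $f(\partial)+\sum\delta(\la)$ is a negligible multiple of $|A|$. Consider an edge $(\nu,j)\in\partial$ with a good upper end $\la$. If $j<h$, then $f(\nu,j)\ge n^{-2}$. If $j\ge h$, then $\la$ has the part $j+1>h$, so $\delta(\la)\ge n^{-2}$. Thus $|\partial|/|A|$ is negligible.

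Suppose that $S=B$ and $A=B^\downarrow$. Every edge of $\partial$ has its lower end in $A$, and the left-hand side of \eqref{balance} equals $-f(\partial)$. Now $b_n|B|\ge|A|$, and $\delta(\la)=0$ for good $\la$ by \eqref{small}. Hence $f(\partial)/|A|$ is negligible. An edge $(\nu,j)$ with a good lower end has $j\le W<h$, so $f(\nu,j)\ge n^{-2}$. Again $|\partial|/|A|$ is negligible, and (i) is proved.

(ii) We use the supply-demand theorem \cite[Section~2.1]{Lovasz-Plummer}. It says that two non-negative functions on $\CP_n$ and $\CP_{n+1}$ with equal sums are $f^+$ and $f^-$ for some flow if and only if they satisfy the first inequality in \eqref{flow-hall} for every $A$. Fix $n\ge n_0$. Since \eqref{hall} is strict, the functions
\[
\frac1{p(n)}-\varepsilon\deg\mu\qquad\text{and}\qquad\frac1{p(n+1)}-\varepsilon\deg\la
\]
satisfy this condition for small $\varepsilon>0$. Adding $\varepsilon$ on every edge, we get a strictly positive flow $f_n$ with $f_n^+=1/p(n)$ and $f_n^-=1/p(n+1)$. The transition probabilities $p(n)f_n$ send $\muni n$ to $\muni{n+1}$. For the first $n_0$ steps, take $\Lambda_{n_0}$ uniform, remove uniformly chosen corner boxes one at a time, and reverse the time.
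\end{proof}

\section{Equivalence of ensembles}\label{sec:equiv}

The grand canonical measure $\mgc q$ gives $\la\in\CP$ a probability proportional to $q^{N(\la)}$, so it is a mixture of the measures $\muni m$. Put
\[
q_n=\ee^{-\pi/\sqrt{6n}},\qquad n(w)=\lfloor n+wn^{3/4}\rfloor\quad(w\in\mathbb R).
\]
Fristedt \cite{Fristedt} proved that under $\mgc{q_n}$ the variable $(N-n)/n^{3/4}$ converges in law to a centered Gaussian variable $\zeta$ with variance $2\sqrt6/\pi$. As in \cite{Y}, we consider upper order ideals of $(\CP,\preccurlyeq)$. They include all upper order ideals for the inclusion of diagrams.

\begin{thm}\label{th:equiv}
Let $(\CB_n)$ be any sequence of upper order ideals of $(\CP,\preccurlyeq)$.
\begin{enumerate}
\item[\textup{(i)}] The limit $G(w)=\lim_n\mgc{q_{n(w)}}(\CB_n)$ exists for all $w$ if and only if there is a non-decreasing function $g$ such that $\muni{n(w)}(\CB_n)\to g(w)$ at every continuity point of $g$. In this case $G(w)=\BE g(w+\zeta)$, and this relation determines $g$ at its continuity points.
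\item[\textup{(ii)}] For a constant $\gamma$, we have $\muni{n(w)}(\CB_n)\to\gamma$ for all $w$ if and only if $\mgc{q_{n(w)}}(\CB_n)\to\gamma$ for two different values of $w$.
\end{enumerate}
\end{thm}

\begin{remark*}
Part (ii) contains \cite[Theorem~7.2]{Y}. There $\CB_n$ is the event that several normalized monotone functionals exceed given values. The opening step of the proof in \cite{Y} deduces from the hypotheses that $\mgc q(\CB_n)$ has the same limit for $q=q_n$ and for a delayed parameter, which corresponds to $w\to-\infty$. Since $\mgc q(\CB_n)$ is monotone in $q$, the condition in (ii) holds with $w=0$ and $w=-1$.
\end{remark*}

For the order $\preccurlyeq$ we use the following approximate counterpart of Theorem~\ref{th:main}.

\begin{lemma}\label{lem:approx}
Let $D=\lceil\sqrt{m\log m}\rceil$. As $m\to\infty$, we have $\muni m(\CB)\le\muni{m'}(\CB)+o(1)$, uniformly over $m+2D\le m'\le2m$ and over upper order ideals $\CB$ of $(\CP,\preccurlyeq)$.
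\end{lemma}

\begin{proof}
Start from a uniform partition of $m'$ and run the decreasing chain of \cite{Y}, which deletes each $k^r\preccurlyeq\la$ from $\la$ with probability $k/N(\la)$. From a uniform partition of $l$ it moves to each partition of $l-i$ with probability $\sigma_1(i)/(lp(l))$, where $\sigma_1(i)$ is the sum of divisors of $i$. So given the successive weights up to the present, the current partition is uniform. We have $i\le\sigma_1(i)\le i(1+\log i)$. By \eqref{ratio}, for $m\le l\le2m$ the decrease of the weight is at least $\sqrt m$ with probability at least $c$, and it exceeds $x\sqrt m$ with probability $O(\ee^{-cx}\log m)$.

Stop the chain at the first weight not exceeding $m+2D$. With probability $1-o(1)$ the last jump starts below $m+\sqrt m\log^2m$. The expected number of jumps made from such weights before stopping is $O(\log^2m)$. So the probability that one of them exceeds $D$ is $O(\ee^{-c\sqrt{\log m}}\log^3m)=o(1)$. Hence the final weight lies in $[m+D,m+2D]$ with probability $1-o(1)$. Since $\CB$ is an upper ideal, it remains to show that $\muni m(\CB)\le\muni{m+i}(\CB)+o(1)$ uniformly for $D\le i\le2D$.

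Add to a uniform partition of $m$ the two parts $k$ and $i-k$, where $k$ is uniform among the $I$ integers in $[1,i/2)$. The result has density $X/\BE X$ with respect to $\muni{m+i}$, where $X(\la)$ counts those $k$ for which both $k$ and $i-k$ are parts of $\la$. Under $\muni{m+i}$, by \eqref{bm},
\[
\BE X=I\,\frac{p(m)}{p(m+i)}\sim I\ee^{-\pi i/\sqrt{6m}}\to\infty,\qquad
\BE X(X-1)=I(I-1)\frac{p(m-i)}{p(m+i)}\sim(\BE X)^2.
\]
So the density tends to $1$ in $L^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
Put $g_n(w)=\muni{n(w)}(\CB_n)$. Every subsequence has a further subsequence along which $g_n$ converges at all rational points. By Lemma~\ref{lem:approx} the limit is non-decreasing, so it extends to a non-decreasing function $g$ on $\mathbb R$. By the same lemma, $g_n(w_n)\to g(w)$ whenever $w_n\to w$ and $g$ is continuous at $w$. Under $\mgc{q_{n(w)}}$ the variable $(N-n)/n^{3/4}$ converges in law to $w+\zeta$, which has no atoms. Hence along this subsequence, for every $w$,
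\[
\mgc{q_{n(w)}}(\CB_n)=\BE g_n\bigl((N-n)/n^{3/4}\bigr)\to\BE g(w+\zeta).
\]
Convolution with a Gaussian density determines a bounded function almost everywhere. So the subsequential limits $g$ agree at continuity points if and only if their convolutions agree, which proves (i). The function $\BE g(w+\zeta)$ is strictly increasing unless $g$ is constant, which proves (ii).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our argument compares small powers of $n$ with large powers of $\log n$. Any value of $n_0$ extracted from it would be far too large for the remaining levels to be checked by computer. We know of no level at which one-box growth fails, and it is natural to expect that it is possible for every $n$.

The transition probabilities in Theorem~\ref{th:main} are not explicit. The flow of Proposition~\ref{prop:flow} is given by a finite formula, but it is approximate and is defined only at regular partitions. An exact one-box rule as simple as the rectangle rule of \cite{Y} is still to be found.

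\end{document}
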